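\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem*{notn}{Notation}
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\bolda}{{\mathbf a}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\del}{\partial}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
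\numberwithin{equation}{section}

\begin{document}

\title{On the log canonical thresholds of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous integer matrix $A$ let $E_A$ be the principal
$A$-determinant. We determine the log canonical threshold of $E_A$,
and so the largest root of its $b$-function, in terms of the secondary
polytope. It is as large as the degree of $E_A$ permits exactly when
the toric variety of $A$ is Chow semistable. We also show that the
discriminant of any very ample line bundle on an abelian $n$-fold has
threshold $1/(n+1)!$, and that this number is the limit of the
thresholds for the powers of any ample line bundle on any projective
$n$-manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Let $V$ be a complex vector space with coordinates $z_0,\ldots,z_N$,
and let $P$ be a nonconstant polynomial on $V$.

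\begin{dfn}[Compare \cite{Kol97}]
Let $Y\to V$ be a birational morphism from a smooth variety and $S$ a
prime divisor on $Y$. Then $v=\ord_S$ is a \emph{divisorial valuation
over $V$}, and its \emph{log discrepancy} is
$\ld(v)=1+\ord_S(K_{Y/V})$. A real combination $\sum c_i\Div(P_i)$ is
\emph{log canonical} if $\ld(v)\geq\sum c_i\,v(P_i)$ for all such $v$.
The \emph{log canonical threshold} $\lct(P)$ is the largest $c$ for
which $c\Div(P)$ is log canonical.
\end{dfn}

The threshold is the supremum of all $c$ for which $|P|^{-2c}$ is
locally integrable, and $-\lct(P)$ is the largest root of the
$b$-function of $P$, see \cite{Kol97} and the survey \cite{Bud12}. For
nondegenerate $P$ it can be read off the Newton polyhedron
\cite{How03}, but discriminants are as a rule very degenerate. Their
thresholds are known for Weyl groups, where Opdam's formula
\cite{Opd89} gives $\frac12+\frac1d$ for monic polynomials of degree
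$d$, and in prehomogeneous cases such as the determinant \cite{Kim82}.
Much is also known on the order of vanishing of a discriminant along a
given degeneration \cite{Eri16,PS25}. To find the threshold, however,
one has to compare this order with the log discrepancy for all
degenerations at once, and to our knowledge this problem has been open
outside special cases like the above. In this note we solve it for all
principal $A$-determinants, for all abelian varieties, and
asymptotically for all projective manifolds. For the principal
$A$-determinant $E_A$ with secondary polytope $\Sigma(A)$ the answer
is (Theorem~\ref{thm-toric})
\[
\frac1{\lct(E_A)}=\min_{\varphi\in\Sigma(A)}\ \max_b\ \varphi_b .
\]

This is of interest in several directions. First, $E_A$ cuts out the
singular locus of the $A$-hypergeometric system, and our theorem also
decides the log canonicity of combinations of this divisor with the
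coordinate hyperplanes. Secondly, Y.~Lee \cite{Lee08} showed that a
projective variety is Chow semistable if its Chow form has a large
threshold, a criterion whose converse fails already for plane
quartics. For toric varieties we obtain a criterion that is necessary
and sufficient: Chow semistability holds if and only if the
anticanonical multiple of $\Div(E_A)$ on projective space is log
canonical. Finally, a lower bound for the threshold of a discriminant
bounds the codimension of every family of singular divisors, whether
or not the singularities impose independent conditions.

In the last part we turn to the discriminant of a very ample line
bundle on a projective manifold of dimension $n$. Its threshold is
exactly $1/(n+1)!$ for abelian varieties (Corollary~\ref{cor-abelian})
and tends to $1/(n+1)!$ for the powers of any ample line bundle
(Theorem~\ref{thm-limit}). Two classical ideas enter. One is that the
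parameter derivative of an equisingular family is integral over the
Jacobian ideal \cite{LS73,Tei73}; Lemmas~\ref{lem-dom-toric}
and~\ref{lem-dom-smooth} are valuative versions of it. The other is
Mumford's reading \cite{Mum77} of Chow stability as a global form of
Lech's inequality \cite{Lec60}, which is the source of the factorial.

\section{Basic notions and lemmas}

\begin{notn}
Varieties are defined over $\CC$. For a $\CC$-algebra $B$ we write
$V_B=V\otimes B$. The sum of the entries of a vector $\psi$ is
$|\psi|$, and $\langle\psi,\varphi\rangle=\sum\psi_b\varphi_b$. The
value of a valuation on a tuple is the minimum of its values on the
entries.
\end{notn}

We collect here what is needed on Chow forms and attach a lattice to
each divisorial valuation. Our general reference for resultants and
discriminants is \cite{GKZ94}.

\subsection{Monomial valuations and cones}

A primitive vector $\psi\in\NN^{N+1}$ defines the divisorial valuation
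\[
v_\psi\Big(\sum p_\varphi z^\varphi\Big)=
\min\{\langle\psi,\varphi\rangle\mid p_\varphi\neq0\},
\qquad \ld(v_\psi)=|\psi|.
\]
If $P$ is homogeneous, let $\lct_\PP(P)$ be the threshold of its
divisor on the projective space $\PP(V)$ of lines in $V$. This is the
infimum of $\ld(v)/v(P)$ over those $v$ whose center is not the
origin. Blowing up the origin shows that
\begin{equation}\label{eq-cone}
\lct(P)=\min\Big\{\frac{N+1}{\deg P},\ \lct_\PP(P)\Big\}.
\end{equation}

\subsection{Chow forms}

Let $X\subseteq\PP(V^*)$ be an irreducible variety of dimension
$n\geq1$ and degree $\delta$, so that the elements of $V$ are linear
forms on $X$. The \emph{Chow form} $R$ is the irreducible polynomial
on $V^{n+1}$ that vanishes at $F=(f_0,\ldots,f_n)$ if and only if the
$f_i$ have a common zero on $X$. This remains true over every
algebraically closed extension of $\CC$, and $R$ has degree $\delta$
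in each argument.

The following form of Rouch\'e's theorem will replace all intersection
theory. Its hypothesis does not depend on the vector chosen to
represent the point $x$.

\begin{lem}\label{lem-rouche}
Let $\bar K\supseteq\CC$ be an algebraically closed field with a
valuation $v$, and let $F,G\in V_{\bar K}^{n+1}$. If
$v(G(x))\geq v(F(x))$ for all $x\in X(\bar K)$, then
$v(R(G))\geq v(R(F))$.
\end{lem}
\begin{proof}
A common zero of $F$ is one of $G$, so we may assume $R(F)\neq0$.
Factor
\[
R(F+\lambda G)=R(F)\prod_j(1-\lambda/\lambda_j).
\]
For each $j$ there is $x\in X(\bar K)$ with $F(x)=-\lambda_jG(x)$.
Since $F(x)\neq0$, the hypothesis forces $v(\lambda_j)\le0$. Hence all
coefficients of $R(F+\lambda G)$ have value at least $v(R(F))$. The
coefficient of $\lambda^{(n+1)\delta}$ is $R(G)$.
\end{proof}

Let $L=\calO_X(1)$, and let $R_k$ be the Chow form of the embedding of
$X$ by $H^0(X,L^k)$. Up to a nonzero constant, one has for
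$\ell_{ij}\in V$, $0\le i\le n$, $1\le j\le k$,
\begin{equation}\label{eq-mult}
R_k\Big(\prod_j\ell_{0j},\ldots,\prod_j\ell_{nj}\Big)=
\prod_{1\le j_0,\ldots,j_n\le k}R(\ell_{0j_0},\ldots,\ell_{nj_n}).
\end{equation}
Indeed, both sides have the same zeros, the right side is a product of
distinct irreducible polynomials, and both have degree $k^n\delta$ in
each $\ell_{ij}$.

\subsection{The Chow threshold}

Choose a basis $u=(u_0,\ldots,u_N)$ of $V$ and write
$f_i=\sum_b y_{ib}u_b$, so that $R$ becomes a polynomial in the
$y_{ib}$. The \emph{content} of a monomial $\prod y_{ib}^{m_{ib}}$ is
the vector $\varphi$ with $\varphi_b=\sum_i m_{ib}$. The contents of
the monomials of $R$ span the \emph{Chow polytope}. For
$\psi\in\NN^{N+1}$ let $w(u,\psi)$ be the minimum of
$\langle\psi,-\rangle$ on this polytope.

\begin{dfn}
The \emph{Chow threshold} $\sigma(X)$ is the largest number such that
$|\psi|\geq\sigma(X)\cdot w(u,\psi)$ for all bases $u$ and all
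$\psi\in\NN^{N+1}$.
\end{dfn}

Taking $\psi=(1,\ldots,1)$ one finds
\begin{equation}\label{eq-sigma}
\sigma(X)\le\frac{N+1}{(n+1)\delta}.
\end{equation}
By the Hilbert--Mumford criterion, equality holds if and only if $X$
is Chow semistable \cite{Mum77}. If $X$ is not semistable, then by
Kempf \cite{Kem78} there is a nontrivial flag in $V$ that is stable
under every linear automorphism preserving $X$. So $X$ is semistable
whenever these automorphisms act irreducibly on $V$.

\subsection{The lattice of a valuation}

\begin{ntn}\label{ntn-lattice}
Let $v=\ord_S$ be a divisorial valuation over $V$. Let $K=\CC(V)$, and
let $O\subseteq K$ be the valuation ring, with uniformizer $t$ and
residue field $\kappa$. Fix an extension of $v$ to an algebraic
closure $\bar K$, with valuation ring $\bar O$. Pick
$\eta_1,\ldots,\eta_N\in O$ whose residues form a transcendence basis
of $\kappa$. The derivations
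\[
D_0=t\frac{\del}{\del t},\qquad D_j=\frac{\del}{\del\eta_j}\quad(1\le j\le N)
\]
of $\CC(t,\eta)$ extend uniquely to $\bar K$. They act on $V_{\bar K}$
through the coefficients.

Let $f=\sum z_bu_b\in V_O$ be the generic point of $V$, where $u$ is
the basis dual to $z$. Thus $P(f)=P$ for each polynomial $P$. We put
\[
\Lambda=\sum_{j=0}^N O\cdot D_jf,\qquad
w(\Lambda)=\min\{v(R(G))\mid G\in\Lambda^{n+1}\}.
\]
\end{ntn}

\begin{lem}\label{lem-log}
One has $v(D_jh)\geq v(h)$ for all $j$ and all $h\in\bar K$. The
module $\Lambda$ is contained in $V_O$ and has colength $\ld(v)$ in
it.
\end{lem}
\begin{proof}
Let $h\neq0$ lie in the finite extension $K'$ of $K$. The ring
$O'=\bar O\cap K'$ is the local ring of a prime divisor on the
normalization of $Y$ in $K'$. If $t'$ is a uniformizer, then
$dt',d\eta_1,\ldots,d\eta_N$ is a basis of $\Omega_{O'/\CC}$. Let
$\Omega^{\log}$ be the free $O'$-module on $dt'/t'$ and the $d\eta_j$.
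It contains $dh/h$, as $h$ is a unit times a power of $t'$. Write
$t=\epsilon\,t'^e$ with a unit $\epsilon$. Then
$dt/t=e\,dt'/t'+d\epsilon/\epsilon$, and the coefficient of $dt'/t'$
in $d\epsilon/\epsilon$ is divisible by $t'$. So $dt/t$ and the
$d\eta_j$ also form a basis of $\Omega^{\log}$. The coordinates of
$dh/h$ in this basis are the $D_jh/h$, which proves the first claim.

In particular $D_jz_b\in O$. Finally,
\[
dz_0\wedge\cdots\wedge dz_N=\det(D_jz_b)\cdot t^{-1}\,
dt\wedge d\eta_1\wedge\cdots\wedge d\eta_N
\]
shows that $v(\det(D_jz_b))=\ld(v)$.
\end{proof}

We repeatedly use the following remark. For $p\in O[y_1,\ldots,y_m]$,
the least value of a coefficient of $p$ equals the minimum of
$v(p(y))$ over $y\in O^m$, and \emph{this minimum is attained at all
general points $y\in\CC^m$}. The reason is that a nonzero polynomial
over $\kappa$ vanishes only on a proper Zariski closed subset of
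$\CC^m$.

\begin{lem}\label{lem-smith}
One has $\ld(v)\geq\sigma(X)\cdot w(\Lambda)$.
\end{lem}
\begin{proof}
There are a basis $e$ of $V_O$ and $\psi\in\NN^{N+1}$ with
$\Lambda=\bigoplus O\,t^{\psi_b}e_b$. By Lemma~\ref{lem-log},
$|\psi|=\ld(v)$. Expand $R$ in the basis $e$ as $\sum_m r_m(e)y^m$,
where each $r_m$ is a complex polynomial in the coordinates of $e$. In
the basis $(t^{\psi_b}e_b)$ of $\Lambda$ the coefficients become
$t^{\langle\psi,\varphi(m)\rangle}r_m(e)$, with $\varphi(m)$ the
content of $y^m$. If $\bar e$ denotes the reduction of $e$ modulo $t$,
then $w(\Lambda)\le\langle\psi,\varphi(m)\rangle$ whenever
$r_m(\bar e)\neq0$.

The coordinates of $\bar e$, together with the inverses of
$\det(\bar e)$ and of the nonzero $r_m(\bar e)$, generate a
$\CC$-subalgebra of $\kappa$ of finite type. A complex point of it
turns $\bar e$ into a basis $u'$ of $V$ for which $R$ has the same set
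of monomials. Therefore $w(\Lambda)\le w(u',\psi)$, and the claim
follows from the definition of $\sigma(X)$.
\end{proof}

\section{Degenerating to monomial valuations}

In this section we find the threshold of the principal
$A$-determinant. The point is that every divisorial valuation can be
traded for a monomial one that is at least as bad.

\begin{ntn}
Let $A=(\bolda_0,\ldots,\bolda_N)=(a_{i,b})$ be an integer
$(n+1)\times(N+1)$ matrix, $n\geq1$, with distinct columns. We assume
that $\ZZ A=\ZZ^{n+1}$ and that $A$ is \emph{homogeneous}, meaning
that its row span contains $(1,\ldots,1)$. Let $V$ be the span of the
Laurent monomials $u_b=\tau^{\bolda_b}$ in $\tau_0,\ldots,\tau_n$. The
toric variety $X=X_A\subseteq\PP(V^*)$ is the closure of the image of
$\tau\mapsto(\tau^{\bolda_b})_b$. Its degree is the normalized volume
$\vol(A)$ of the convex hull of the columns. With the Euler operators
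$\theta_i=\tau_i\,\del/\del\tau_i$, the \emph{principal
$A$-determinant} is
\[
E_A(f)=R(\theta_0f,\ldots,\theta_nf).
\]
It is homogeneous of degree $(n+1)\vol(A)$.

A triangulation $T$ of the convex hull with vertices in $A$ gives the
vector whose $b$-th entry is the total normalized volume of the
simplices of $T$ with vertex $\bolda_b$. The convex hull of these
vectors is the \emph{secondary polytope} $\Sigma(A)$. It is both the
Newton polytope of $E_A$ and the Chow polytope of $X_A$ in the basis
$u$, see \cite{KSZ92} and \cite[Theorems 8.3.3 and 10.1.4]{GKZ94}.
\end{ntn}

The smallest case with a singular discriminant already displays the
mechanism.

\begin{exa}\label{exa-cubic}
Let $A=\begin{pmatrix}1&1&1&1\\0&1&2&3\end{pmatrix}$, so that $V$
consists of the cubics in one variable $\tau$. Then $E_A$ is $z_0z_3$
times the discriminant, and the vertices of $\Sigma(A)$ are
\[
(1,2,2,1),\quad(2,0,3,1),\quad(1,3,0,2),\quad(3,0,0,3).
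\]
Write $f=z_3(s^3+t^2\eta s+t^3\eta)$ with $s=\tau-\rho$, and let
$v=\ord_t$ on $K=\CC(t,\eta,\rho,z_3)$. This valuation is centered at
the cubics with a triple root. It has $\ld(v)=5$ and $v(E_A)=6$, while
all $v(z_b)$ are zero. So the Newton polytope does not seem to notice
it.

Differentiating $f$ one finds that $\Lambda$ is spanned by
\[
s^3,\qquad 3s^2+t^2\eta,\qquad t^2s,\qquad t^3.
\]
Now put $\Lambda$ in triangular form with respect to
$1,\tau,\tau^2,\tau^3$. The diagonal entries are $1,1,t^2,t^3$, and we
record their exponents as $\psi=(0,0,2,3)$. Then $|\psi|=5$, and
$\psi$ takes the values $7,9,6,9$ on the four vertices. Thus the
monomial valuation $v_\psi$ has the same log discrepancy as $v$ and
the same value on $E_A$.
\end{exa}

We return to an arbitrary $A$ and an arbitrary $v$, with
Notation~\ref{ntn-lattice} in force.

\begin{lem}\label{lem-dom-toric}
One has $w(\Lambda)\geq v(E_A)$.
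\end{lem}
\begin{proof}
Put $F=(\theta_0f,\ldots,\theta_nf)$ and let $x\in X_A(\bar K)$. By
the orbit decomposition of $X_A$, there are a face of $A$ and
$\tau\in(\bar K^*)^{n+1}$ such that $x$ is represented by the vector
with $x_b=\tau^{\bolda_b}$ for $\bolda_b$ in the face, and $x_b=0$
otherwise. For $D=D_j$ we thus have
$Dx_b=x_b\sum_ia_{i,b}D\tau_i/\tau_i$ for every $b$, and so
\[
(Df)(x)=D\big(f(x)\big)-\sum_{i=0}^n\frac{D\tau_i}{\tau_i}\,(\theta_if)(x).
\]
By Lemma~\ref{lem-log}, $v(D\tau_i/\tau_i)\geq0$ and
$v(D(f(x)))\geq v(f(x))$. As $A$ is homogeneous, $f$ is a rational
linear combination of the $\theta_if$. It follows that
$v(g(x))\geq v(F(x))$ for $g=Df$, and hence for all $g\in\Lambda$.
Lemma~\ref{lem-rouche} gives $v(R(G))\geq v(R(F))=v(E_A)$ for all
$G\in\Lambda^{n+1}$.
\end{proof}

\begin{lem}\label{lem-monomial}
There is $\psi\in\NN^{N+1}$ such that
\[
|\psi|=\ld(v),\qquad \psi_b\geq v(z_b)\ \text{ for all }b,\qquad
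\langle\psi,\varphi\rangle\geq v(E_A)\ \text{ for all }\varphi\in\Sigma(A).
\]
\end{lem}
\begin{proof}
Choose an integral linear form on $\ZZ^{n+1}$ whose values $\omega_b$
on the columns are distinct, and order the columns so that
$\omega_0<\cdots<\omega_N$. Since $O$ is a discrete valuation ring,
$\Lambda$ has a triangular basis
\[
g_b=t^{\psi_b}u_b+\sum_{b'>b}g_{b,b'}u_{b'},\qquad g_{b,b'}\in O.
\]
Lemma~\ref{lem-log} gives $|\psi|=\ld(v)$. It also shows that the
$b$-th coordinate of any element of $\Lambda$ has value at least
$v(z_b)$, whence $\psi_b\geq v(z_b)$.

For indeterminates $y_0,\ldots,y_N$ put
\[
G_i=\sum_b a_{i,b}\,y_b\,g_b,\qquad p(y)=R(G_0,\ldots,G_n)\in O[y].
\]
By Lemma~\ref{lem-dom-toric}, $v(p(y))\geq v(E_A)$ for all
$y\in O^{N+1}$. So all coefficients of $p$ have value at least
$v(E_A)$.

Give $y_b$ the weight $\omega_b$. The $b$-th coordinate of $G_i$ is
$a_{i,b}t^{\psi_b}y_b$ plus terms of weight less than $\omega_b$. As
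$X_A$ is stable under the torus, $\langle\omega,\varphi\rangle$ has
the same value $W$ for the contents $\varphi$ of all monomials of $R$.
Therefore the part of $p$ of weight $W$ is
\[
R\Big(\sum_b a_{0,b}t^{\psi_b}y_bu_b,\ldots,
\sum_b a_{n,b}t^{\psi_b}y_bu_b\Big)
=E_A(t^{\psi_0}y_0,\ldots,t^{\psi_N}y_N).
\]
If $z^\varphi$ occurs in $E_A$, then the coefficient of $y^\varphi$ in
$p$ thus has value $\langle\psi,\varphi\rangle$. This proves the last
inequality for the exponents of $E_A$, and so for their convex hull
$\Sigma(A)$.
\end{proof}

\begin{thm}\label{thm-toric}
Let $c>0$ and $\beta\in[0,1]^{N+1}$. The divisor
\[
c\Div(E_A)+\sum_b(1-\beta_b)\Div(z_b)
\]
is log canonical on $V$ if and only if
$\beta\in c\,\Sigma(A)+\RR_{\geq0}^{N+1}$. Moreover,
\[
\lct(E_A)=\Big(\min_{\varphi\in\Sigma(A)}\max_b\varphi_b\Big)^{-1}
=\sigma(X_A).
\]
\end{thm}
\begin{proof}
Suppose that $\beta-c\varphi$ has non-negative entries for some
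$\varphi\in\Sigma(A)$. Given $v$, take $\psi$ from
Lemma~\ref{lem-monomial}. As $\beta_b\le1$,
\[
\ld(v)-\sum_b(1-\beta_b)v(z_b)-c\,v(E_A)\ \geq\
\langle\psi,\beta\rangle-c\langle\psi,\varphi\rangle\ \geq\ 0.
\]
If on the other hand $\beta$ lies outside the polyhedron
$c\,\Sigma(A)+\RR_{\geq0}^{N+1}$, then some primitive
$\psi\in\NN^{N+1}$ satisfies
\begin{equation}\label{eq-separate}
\langle\psi,\beta\rangle<c\min_{\varphi\in\Sigma(A)}\langle\psi,\varphi\rangle,
\end{equation}
and $v_\psi$ violates log canonicity. The case $\beta=(1,\ldots,1)$
gives the first formula for $\lct(E_A)$.

Lemmas~\ref{lem-smith} and~\ref{lem-dom-toric} show that
$\lct(E_A)\geq\sigma(X_A)$. For $c>\lct(E_A)$ and
$\beta=(1,\ldots,1)$, inequality \eqref{eq-separate} reads
$|\psi|<c\cdot w(u,\psi)$, because $\Sigma(A)$ is the Chow polytope.
Hence $\sigma(X_A)<c$.
\end{proof}

\begin{rmk}
Semicontinuity of thresholds gives $\lct(E_A)\geq1/\max_b\varphi_b$
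for each \emph{vertex} $\varphi$ of $\Sigma(A)$. The theorem says that
one may average over the vertices. This is what one would get for a
nondegenerate polynomial, but $E_A$ does not behave like one in other
respects. In Example~\ref{exa-cubic} no choice of $\beta\in\RR^4$
makes the divisor log canonical once $c>5/6$. So the hypothesis
$\beta_b\le1$ cannot be dropped.
\end{rmk}

\begin{cor}\label{cor-chow}
Put $c_A=\frac{N+1}{(n+1)\vol(A)}$, so that $c_A\Div(E_A)$ is an
anticanonical divisor on $\PP(V)$. The following are equivalent:
\begin{enumerate}
\item $X_A$ is Chow semistable;
\item $\Sigma(A)$ contains the point $c_A^{-1}(1,\ldots,1)$;
\item the largest root of the $b$-function of $E_A$ is $-c_A$;
\item the pair $(\PP(V),c_A\Div(E_A))$ is log canonical.
\end{enumerate}
\end{cor}
\begin{proof}
Each statement is equivalent to $\lct(E_A)=c_A$. For (1) use
Theorem~\ref{thm-toric} and the equality case of \eqref{eq-sigma}. For
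(2) use the theorem and the fact that $|\varphi|=(n+1)\vol(A)$ on
$\Sigma(A)$. For (4) use \eqref{eq-cone}.
\end{proof}

The equivalence of (1) and (2) is known, compare
\cite{KSZ92,Ono13,Yot16}.

\begin{exa}
For $A=\begin{pmatrix}1&1&1\\0&1&3\end{pmatrix}$ one has
$E_A=z_0z_2^2(4z_1^3+27z_0^2z_2)$ up to a constant. The largest
coordinate on the segment $\Sigma(A)$ from $(1,3,2)$ to $(3,0,3)$ is
smallest at $(\frac32,\frac94,\frac94)$. So $\lct(E_A)=\frac49$, which
is less than $c_A=\frac12$. This reflects the instability of the
cuspidal cubic.

If the symmetries of $A$ permute its columns transitively, then (2)
holds by averaging. For instance, let $A$ be the vertex set of a
product of simplices with $p$ and $q$ vertices. Then $E_A$ is the
product of all minors of the generic $p\times q$ matrix
\cite[Chapter 10]{GKZ94}, and its threshold is $p!\,q!/(p+q-1)!$.
\end{exa}

\section{Thresholds for dual varieties}

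\subsection{Estimate for a fixed embedding}

From now on $X$ is smooth, $L$ is a very ample line bundle on $X$, and
$V=H^0(X,L)$. There are in general no Euler operators on $X$. We use
differential operators with values in a power of $L$ instead.

\begin{ntn}
Let $J$ be the bundle of first jets of $L$, and $j(f)$ the jet of the
section $f$. The sections with singular zero scheme form the dual
variety $X^\vee\subseteq\PP(V)$. It is a hypersurface if and only if
$c_n(J)\neq0$, and then its degree is $c_n(J)$
\cite[Chapter 2, \S3]{GKZ94}. We assume that this is the case. The
\emph{discriminant} $\Delta=\Delta_L$ is the irreducible equation of
$X^\vee$.

The Atiyah bundle $\At(L)=J^*\otimes L$ is the extension of the
tangent bundle by $\calO_X$ whose class is, up to a universal
constant, $c_1(L)$.

A point $x\in X(\bar K)$ extends uniquely to $\Spec\bar O\to X$. For a
section $s$ of a vector bundle, with coefficients in $\bar K$, we
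define $v(s(x))$ by trivializing the pull-back of the bundle to
$\Spec\bar O$.
\end{ntn}

\begin{dfn}
A pair of integers $1\le r\le k$ is \emph{admissible} if the bundle
\[
\mathcal{H}om(\Sym^rJ,L^k)\cong\Sym^r\At(L)\otimes L^{k-r}
\]
is globally generated. A homomorphism $P\colon\Sym^rJ\to L^k$ induces
a polynomial map $V\to H^0(X,L^k)$, which we write as
$P(f)=P(j(f)^r)$.
\end{dfn}

\begin{lem}\label{lem-dom-smooth}
In Notation~\ref{ntn-lattice}, one has $v(g(x))\geq v(j(f)(x))$ for
all $g\in\Lambda$ and all $x\in X(\bar K)$.
\end{lem}
\begin{proof}
The map $\Spec\bar O\to X$ factors through an affine open set on which
$L$ is trivial and which has \'etale coordinates $\xi_1,\ldots,\xi_n$.
For $D=D_j$ the chain rule gives
\[
(Df)(x)=D\big(f(x)\big)-\sum_{i=1}^n\frac{\del f}{\del\xi_i}(x)\cdot
D\big(\xi_i(x)\big).
\]
By Lemma~\ref{lem-log}, $v(D(f(x)))\geq v(f(x))$ and
$D(\xi_i(x))\in\bar O$.
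\end{proof}

\begin{lem}\label{lem-divide}
For $1\le r\le k$ and any homomorphisms
$P_0,\ldots,P_n\colon\Sym^rJ\to L^k$, the polynomial
$\Phi(f)=R_k(P_0(f),\ldots,P_n(f))$ is divisible by
$\Delta^{r^{n+1}}$.
\end{lem}
\begin{proof}
Let $f'$ be a general zero of $\Delta$, and let $f_t=f'+tf''$ be a
general line through it. It suffices to show that
$\ord_t\Phi(f_t)\geq r^{n+1}$. In this proof $\bar K$ is the algebraic
closure of $\CC((t))$ and $v=\ord_t$.

Let $p\in X$ be a singular point of the divisor of $f'$. For
$x\in X(\bar K)$ let $d(x)$ be the least value at $x$ of a local
section of the ideal sheaf of $(p,0)$ in $X\times\Spec\CC[[t]]$. In
particular $d(x)=0$ unless $x$ specializes to $p$. Since $j(f_t)$
vanishes at $(p,0)$, we have $v(P_i(f_t)(x))\geq r\,d(x)$.

Choose general $h_0,\ldots,h_n\in V$, and choose
$\ell_0,\ldots,\ell_n\in V$ general among the sections vanishing at
$p$. As $L$ is very ample, $\ell_1,\ldots,\ell_n$ give local
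coordinates at $p$, no $h_i$ vanishes at $p$, and $p$ is the only
common zero of the $n+1$ products $\ell_ih_i$. Put
$\ell'_0=\ell_0+th_0$ and $\ell'_i=\ell_i$ for $i>0$. Near $(p,0)$ the
$\ell'_i$ generate the ideal of this point. So the tuple
$F=((\ell'_i)^r\,h_i^{k-r})_i$ satisfies $v(F(x))=r\,d(x)$ for all
$x$. Lemma~\ref{lem-rouche} for $R_k$ and formula \eqref{eq-mult} give
\[
\ord_t\Phi(f_t)\geq\ord_tR_k(F)\geq
r^{n+1}\ord_tR(\ell'_0,\ldots,\ell'_n).
\]
The last order is positive since $R(\ell_0,\ldots,\ell_n)=0$.
\end{proof}

The basic estimate for dual varieties is the following.

\begin{thm}\label{thm-dual}
If $(r,k)$ is admissible then
\[
\Big(\frac rk\Big)^{n+1}\sigma(X)\ \le\ \lct(\Delta)\ \le\ \frac{N+1}{c_n(J)}.
\]
\end{thm}
\begin{proof}
The upper bound is part of \eqref{eq-cone}. For the lower bound fix a
divisorial valuation $v$ and use Notation~\ref{ntn-lattice}. By
Lemma~\ref{lem-smith} it is enough to prove that
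$r^{n+1}v(\Delta)\le k^{n+1}w(\Lambda)$.

Let $Q_0,\ldots,Q_m$ be a basis of the homomorphisms $\Sym^rJ\to L^k$.
By admissibility they embed $\Sym^rJ$ as a subbundle of
$(L^k)^{m+1}$, so that
\[
\min_\alpha v\big(Q_\alpha(f)(x)\big)=r\cdot v(j(f)(x))
\qquad\text{for all }x\in X(\bar K).
\]
These values are finite, as the generic section $f$ has a smooth zero
scheme. Hence the $Q_\alpha(f)$ define a morphism $X_K\to\PP^m_K$. The
closure of its image in $\PP^m_O$ is flat over $O$, so its special
fiber has dimension at most $n$. This fiber is disjoint from the
common zero set of $n+1$ general complex linear forms. The
corresponding combinations $P_0,\ldots,P_n$ of the $Q_\alpha$
therefore satisfy
\begin{equation}\label{eq-reduction}
\min_i v\big(P_i(f)(x)\big)=r\cdot v(j(f)(x))
\qquad\text{for all }x\in X(\bar K).
\end{equation}

Next choose elements $g_{ij}$ for $0\le i\le n$ and $1\le j\le k$ as
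follows. For $j\le r$ take general complex combinations of a basis of
$\Lambda$, and for $j>r$ take general elements of $V$. By the remark
preceding Lemma~\ref{lem-smith}, each value
$v(R(g_{0j_0},\ldots,g_{nj_n}))$ is then the minimum of $v\circ R$ on
a product of copies of $\Lambda$ and $V_O$. Such a product contains
$\Lambda^{n+1}$, so the value is at most $w(\Lambda)$. With
$G_i=\prod_jg_{ij}$, formula \eqref{eq-mult} yields
\[
v(R_k(G))\le k^{n+1}w(\Lambda).
\]

On the other hand, $v(G_i(x))\geq r\cdot v(j(f)(x))$ by
Lemma~\ref{lem-dom-smooth}. In view of \eqref{eq-reduction},
Lemmas~\ref{lem-rouche} and~\ref{lem-divide} now give
\[
v(R_k(G))\geq v\big(R_k(P_0(f),\ldots,P_n(f))\big)\geq r^{n+1}v(\Delta).
\qedhere
\]
\end{proof}

\begin{cor}\label{cor-abelian}
For every very ample line bundle on an abelian variety of dimension
$n$,
\[
\lct(\Delta)=\frac1{(n+1)!}.
\]
In particular, $\frac1{(n+1)!}X^\vee$ is a log canonical anticanonical
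divisor on $\PP(V)$.
\end{cor}
\begin{proof}
Here $\At(L)$, and hence each $\Sym^r\At(L)$, is an iterated extension
of copies of $\calO_X$. Since $L$ is globally generated and
$H^1(X,L)=0$, the bundle $\Sym^r\At(L)\otimes L$ is globally
generated. So $(r,r+1)$ is admissible for all $r$. Moreover,
$c_n(J)=(n+1)\delta$ and $N+1=\delta/n!$. The theta group of $L$ acts
irreducibly on $V$ \cite{Mum66}, so $X$ is Chow semistable and
$\sigma(X)=1/(n+1)!$. For $r\to\infty$ the two bounds of
Theorem~\ref{thm-dual} meet.
\end{proof}

\begin{cor}\label{cor-homogeneous}
If $X$ is a rational homogeneous variety, then
$\lct(\Delta)\geq\frac{N+1}{(n+1)\delta}$. In particular, the
discriminant of forms of degree $d\geq2$ in $n+1$ variables satisfies
\[
\frac{\binom{d+n}n}{(n+1)\,d^{\,n}}\ \le\ \lct(\Delta)\ \le\
\frac{\binom{d+n}n}{(n+1)(d-1)^n}.
\]
\end{cor}
\begin{proof}
A simply connected semisimple group acts on $L$, transitively on $X$
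and irreducibly on $V$. So $X$ is Chow semistable. The Lie algebra and
the identity operator generate $\At(L)$, so $(1,1)$ is admissible. For
$X=\PP^n$ one has $\deg\Delta=(n+1)(d-1)^n$.
\end{proof}

\begin{rmk}
We do not determine the exact threshold of the classical discriminant
for general fixed $n$ and $d$. For $n=1$ it is $\frac12+\frac1d$, so
neither bound above is sharp. The weaker lower bound $1/(n+1)!$ can
for $\PP^n$ also be had from a single vertex of the secondary
polytope, that of the alcove triangulation.
\end{rmk}

\begin{rmk}
Suppose $Z\subseteq\PP(V)$ is irreducible, and that its general member
has isolated singularities with total Milnor number $\mu$. Then $\mu$
is the multiplicity of $X^\vee$ along $Z$ \cite{Dim86}. Blowing up $Z$
shows that $Z$ has codimension at least $\mu\cdot\lct(\Delta)$. For
example, in any very ample complete linear system on an abelian
$n$-fold this codimension is at least $\mu/(n+1)!$.
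\end{rmk}

\subsection{Passage to high powers}

We now let the embedding vary. To control also the threshold of the
projective hypersurface $X^\vee$, we need an upper bound that comes
from a valuation away from the origin.

\begin{lem}\label{lem-upper}
If the sections of $L$ generate $r$-jets at some point $p\in X$, with
$r\geq2$, then
\[
\lct_\PP(\Delta)\le\frac{\binom{r+n}{n+1}}{r(r-1)^n}.
\]
\end{lem}
\begin{proof}
Take local coordinates $\xi$ at $p$, and $h\in V$ with $h(p)\neq0$ and
$\Delta(h)\neq0$. Choose a basis of $V$ that consists of sections
$u_\alpha$, $|\alpha|\le r$, for which $u_\alpha/h$ has the $r$-jet
$\xi^\alpha$, and of further sections whose $r$-jet is zero. Give
$u_\alpha$ the weight $r-|\alpha|$ and the others weight zero. The
resulting monomial valuation $v_\psi$ has log discrepancy
$\binom{r+n}{n+1}$, and its center is not the origin.

We have $v_\psi(\Delta)=\ord_t\Delta(f_t)$ for
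$f_t=\sum c_bt^{\psi_b}u_b$ with general constants $c_b$. Substituting
$\xi=t\zeta$ gives
\[
(f_t/h)(t\zeta)=t^r\big(q(\zeta)+O(t)\big),
\]
where $q$ is a general polynomial of degree $r$. Such a polynomial has
$(r-1)^n$ nondegenerate critical points with distinct critical values,
as one sees from a sum of general polynomials in the separate
variables. By the implicit function theorem there are $(r-1)^n$
distinct power series $\lambda_j(t)$, divisible by $t^r$, such that
$f_t-\lambda_j(t)h$ is singular. They are roots of
$\Delta(f_t-\lambda h)\in\CC[t][\lambda]$. This polynomial has the
unit $\pm\Delta(h)$ as leading coefficient, so all of its roots are
integral over $\CC[t]$. Its constant term $\Delta(f_t)$ thus has order
at least $r(r-1)^n$.
\end{proof}

High powers of an ample line bundle need not give Chow semistable
embeddings, but they nearly do in the sense that matters here. We
recall two facts from K\"ahler geometry.

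The first is the convexity of the Chow norm \cite{Zha96}, see also
\cite{Don05}. Let $u$ be a basis of $V$, and let $\omega_u$ be the
Fubini--Study form on $X$ defined by $u$, normalized by
$\int_X\omega_u^n=\delta$. Substitute $e^{-s\psi_b}y_{ib}$ for
$y_{ib}$ in $R$. The logarithm of the Chow norm of the result is a
convex function of $s\in\RR$. Its slope at $+\infty$ is $-w(u,\psi)$,
and its derivative at $0$ is the negative of the right side of the
resulting inequality
\begin{equation}\label{eq-convex}
w(u,\psi)\le(n+1)\int_X\frac{\sum_b\psi_b|u_b|^2}{\sum_b|u_b|^2}\;\omega_u^n .
\end{equation}

The second is the theorem of Tian \cite{Tia90,Zel98}. Let $M$ be an
ample line bundle, with a Hermitian metric whose curvature is a
K\"ahler form $\omega\in c_1(M)$. Give $H^0(X,M^m)$ the $L^2$-product
for the measure $\omega^n$. For an orthonormal basis $u$, the function
$B_m=\sum|u_b|^2$ does not depend on $u$, and
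\begin{equation}\label{eq-tian}
\frac{n!}{m^n}B_m\longrightarrow1\quad\text{in }C^2(X),
\qquad\text{so that}\qquad \frac{\omega_u}m\longrightarrow\omega
\quad\text{uniformly}.
\end{equation}

\begin{lem}\label{lem-sigma}
Let $\sigma_m$ be the Chow threshold of $X$ embedded by $M^m$. Then
$\liminf\sigma_m\geq1/(n+1)!$.
\end{lem}
\begin{proof}
The number $w(u,\psi)$ is the minimum of $\ord_tR$ on tuples from the
lattice $\bigoplus\CC[[t]]\,t^{\psi_b}u_b$. This lattice does not
change if one adds to $u_b$ a combination of other basis vectors of
weight at most $\psi_b$. By the Gram--Schmidt process, applied in the
order of increasing weight, we may therefore assume that $u$ is
orthonormal. Now \eqref{eq-tian} gives
\[
\int_X\frac{|u_b|^2}{B_m}\;\omega_u^n=(n!+o(1))\int_X|u_b|^2\omega^n=n!+o(1),
\]
uniformly in $u$ and $b$. By \eqref{eq-convex},
$w(u,\psi)\le((n+1)!+o(1))\,|\psi|$.
\end{proof}

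\begin{thm}\label{thm-limit}
Let $M$ be an ample line bundle on a connected projective manifold $X$
of dimension $n\geq1$, and let $\Delta_m$ be the discriminant of $M^m$
for $m\gg0$. Then
\[
\lim_{m\to\infty}\lct(\Delta_m)=\lim_{m\to\infty}\lct_\PP(\Delta_m)
=\frac1{(n+1)!}.
\]
\end{thm}
\begin{proof}
For large $m$ the bundle $L=M^m$ is very ample, and
$c_n(J)=(n+1)m^n\,c_1(M)^n+O(m^{n-1})$ is positive. So $\Delta_m$ is
defined.

The extension classes of $\At(M^m)$ and $\At(M)$ are proportional, so
the two vector bundles are isomorphic. Fix $r$. For all large $m$ the
bundle $\Sym^r\At(M)\otimes M^m$ is globally generated, which means
that $(r,r+1)$ is admissible for $M^m$. Theorem~\ref{thm-dual} and
Lemma~\ref{lem-sigma} give
\[
\liminf_m\,\lct(\Delta_m)\geq\Big(\frac r{r+1}\Big)^{n+1}\frac1{(n+1)!}.
\]
For all large $m$ the sections of $M^m$ also generate $r$-jets, so for
$r\geq2$ Lemma~\ref{lem-upper} gives
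\[
\limsup_m\,\lct_\PP(\Delta_m)\le\frac{\binom{r+n}{n+1}}{r(r-1)^n}.
\]
Both bounds tend to $1/(n+1)!$ as $r\to\infty$, and
$\lct(\Delta_m)\le\lct_\PP(\Delta_m)$ by \eqref{eq-cone}.
\end{proof}

\end{document}
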